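\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\divv}{div}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sT}{\mathsf T}
\newcommand{\sM}{\mathsf M}
\newcommand{\hb}[1]{\langle #1\rangle^{\beta}}

\begin{document}

\title[Low-energy weak solutions of compressible MHD]{A short proof of existence and uniqueness of low-energy weak solutions in compressible 3D magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

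\begin{abstract}
We give a simpler proof of Suen's existence and uniqueness theorems for the compressible magnetohydrodynamics equations in $\R^3$, with discontinuous density and with initial velocity and magnetic field small in $H^s$, $s>\frac12$. The smoothing rates follow from an energy comparison with the heat flow. The Lipschitz bound on the velocity follows from one heat kernel estimate. Continuous dependence follows from an $H^{-1}$ energy estimate for a difference of momenta. We use no interpolation of solution operators, no $L^6$ energy estimate and no adjoint parabolic system.
\end{abstract}

\maketitle

\section{Introduction}

A conducting fluid carries its magnetic field along, and the field acts back on the fluid through the Lorentz force. For a viscous barotropic fluid filling $\R^3$, this interaction is described by the magnetohydrodynamics (MHD) equations
\begin{align}
\rho_t+\divv(\rho u)&=0,\label{mass}\\
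(\rho u)_t+\divv(\rho u\otimes u)+\nabla P(\rho)&=Lu+\divv\sM(B),\label{mom}\\
B_t+\divv(B\otimes u-u\otimes B)&=\nu\Delta B,\qquad\divv B=0,\label{ind}
\end{align}
with initial data $(\rho_0,u_0,B_0)$. The unknowns are the density $\rho$, the velocity $u$ and the magnetic field $B$. The function $P$ is the pressure, $Lu=\mu\Delta u+\lambda\nabla\divv u$, and $\sM(B)=B\otimes B-\frac12|B|^2I$.

Global solutions are known at three levels of regularity.

\noindent(a) Kawashima \cite{Ka} constructed smooth solutions that are close to a constant state in $H^3$.

\noindent(b) Hu and Wang \cite{HW} constructed weak solutions of large energy, in the framework that began with Lions \cite{Li}.

\noindent(c) Hoff \cite{H95,H02,H06} introduced an intermediate class for the Navier--Stokes equations, in which the energy is small and the density is bounded but may jump. Existence in this class for MHD is due to Suen and Hoff \cite{SH}; see \cite{LYZ,CZ} for data with vacuum. Suen \cite{Su} then obtained the smoothing rates for $H^s$ data, a Lipschitz bound on $u$ for piecewise H\"older densities, and continuous dependence for linear pressure.

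The purpose of this paper is to reprove the two main theorems of \cite{Su} by a shorter route. There are three simplifications.

\noindent1. \emph{A priori estimates.} Following \cite{H02}, the $H^s$ rates are obtained in \cite{Su} by splitting $u$ into solutions of linear problems and interpolating between $L^2$ and $H^1$ data; related schemes are used in \cite{PZZ,Da}. The magnetic terms are controlled by an $L^6$ energy estimate for $t\le1$ and by a second set of estimates for $t>1$. We treat $U=(u,B)$ as one unknown and close one inequality for all times. The $H^s$ norm enters through an energy estimate for $U-e^{t\Delta}U_0$ with weight $t^{-s}$ (Lemma~\ref{heat}). This weight is the one in the classical trace description of $H^s$ \cite{LM}.

\noindent2. \emph{The Lipschitz bound.} The argument of \cite{Su} passes through log-Lipschitz flows and a decreasing H\"older exponent. Its last step needs the regularity of the transported interface, for which no estimate is given there. We control the velocity, the density and the interface together, using transported tangent fields. That strategy comes from vortex patches \cite{Ch,BC,GS}. It was brought to compressible flow by Danchin, Fanelli and Paicu \cite{DFP} and developed in \cite{LZ,FM}. Here an elementary statement, Lemma~\ref{potential}, replaces the Littlewood--Paley and commutator estimates of that theory. The resulting bound also serves to continue smooth solutions.

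\noindent3. \emph{Uniqueness.} In \cite{H06,Su} one solution is composed with a map built from both flows, and the difference is tested against solutions of mollified backward parabolic systems. We test a difference of momenta $m$ against $(1-L)^{-1}m$ and apply Gronwall's inequality once. This kind of test function is classical for nonlinear diffusion \cite{BrC}. The $H^{-1}$ treatment of the densities follows \cite{H06} and Danchin and Mucha \cite{DM}. Our intermediate density is already present in \cite{H06}, and Pescatore and Violini \cite{PV} use an analogous intermediate pressure in their recent two-dimensional uniqueness theorem.

\medskip

From Hoff's theory we keep the two energy estimates involving the material derivative $\dot f=f_t+u\cdot\nabla f$, and the \emph{effective viscous flux}
\[
F=\kappa\divv u-p,\qquad\kappa=\mu+\lambda,\qquad p=P(\rho)-P(\tilde\rho),
\]
where $\tilde\rho$ is the density at infinity. The momentum equation controls $\nabla F$ even when $\rho$ jumps, and the mass equation becomes a damped ordinary differential equation along particle paths:
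\begin{equation}\label{ode}
\kappa(\partial_t+u\cdot\nabla)\log\rho+P(\rho)-P(\tilde\rho)=-F.
\end{equation}

We turn to the statements. Throughout the paper we fix
\begin{equation}\label{param}
\mu,\lambda,\nu,\rho_1,\rho_2,\tilde\rho>0,\qquad s\in(\tfrac12,1],\qquad P\in C^1(0,\infty)\text{ with }P'>0.
\end{equation}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, $\|\cdot\|=\|\cdot\|_2$, $(\nabla u)_{ij}=\partial_ju^i$ and $\sigma(t)=\min\{1,t\}$. The H\"older seminorm in $x$ is $\hb{\cdot}$, and $\langle\cdot\rangle^{\frac12,\frac14}$ is the seminorm with exponents $\frac12$ in $x$ and $\frac14$ in $t$. The flow of $u$ is $X_t$, so that $\partial_tX_t(y)=u(X_t(y),t)$ and $X_0(y)=y$.

\begin{definition}
A \emph{weak solution} is a distributional solution of \eqref{mass}--\eqref{ind} such that $\nabla u,\nabla B\in L^2(\R^3\times(0,\infty))$ and $(\rho-\tilde\rho,\rho u,B)\in C([0,\infty);H^{-1})$, with initial value $(\rho_0-\tilde\rho,\rho_0u_0,B_0)$.
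\end{definition}

\begin{definition}\label{interface}
Let $\beta_0\in(0,1]$. A \emph{$C^{1+\beta_0}$ interface} is a set $\Sigma=\{\phi=0\}$, where $\phi\in C^1(\R^3)$, $\nabla\phi$ is bounded and $\beta_0$-H\"older, and $\inf(|\phi|+|\nabla\phi|)>0$. Its sides are $\Omega_\pm=\{\pm\phi>0\}$. The norm $\|f(\cdot,t)\|_{C^\beta_{pw}}$ is $\|f(\cdot,t)\|_\infty$ plus the larger of the $\beta$-H\"older seminorms of $f(\cdot,t)$ on $X_t(\Omega_+)$ and on $X_t(\Omega_-)$.
\end{definition}

The boundary of any bounded $C^{1+\beta_0}$ domain is such an interface, as is the boundary of an unbounded domain that is uniformly $C^{1+\beta_0}$. One obtains $\phi$ by patching local defining functions.

We use the following standard facts.
\begin{itemize}
\item For $w\in L^2(\R^3)$ and $3<q<\infty$, the Sobolev, Morrey and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{sob}
\begin{gathered}
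\|w\|_6\le C\|\nabla w\|,\qquad\langle w\rangle^{1-3/q}\le C\|\nabla w\|_q,\\
\|w\|_\infty^2+\|\nabla w\|_3^2\le C\|\nabla w\|\,\|\nabla w\|_6,\qquad\|w\|_\infty\le C\|w\|^{\frac14}\|\nabla w\|_6^{\frac34}.
\end{gathered}
\end{equation}
\item A Fourier multiplier that is homogeneous of degree zero and smooth off the origin, such as $\cR=\nabla^2\Delta^{-1}$, is bounded on $L^q$ for $1<q<\infty$ and from $L^\infty$ to $BMO$ \cite{St}. Moreover (see \cite{KT}),
\begin{equation}\label{bmo}
\|w\|_4^2\le C\|w\|\,\|w\|_{BMO}.
\end{equation}
\end{itemize}
The only results about evolution equations that we quote are local existence for smooth data and the DiPerna--Lions renormalisation lemma.

\begin{theorem}\label{existence}
Assume \eqref{param}. There are $d\in(0,1]$ and $C>0$ with the following property. If $\divv B_0=0$ and
\begin{equation}\label{data}
\rho_1\le\rho_0\le\rho_2,\qquad C_0:=\|\rho_0-\tilde\rho\|^2+\|u_0\|_{H^s}^2+\|B_0\|_{H^s}^2\le d,
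\end{equation}
then there is a global weak solution such that $U=(u,B)$ belongs to $C([0,\infty);L^2)$, $U(\cdot,t)\in H^1$ for $t>0$, and
\begin{gather}
\tfrac12\rho_1\le\rho\le2\rho_2,\label{rho}\\
\langle U\rangle^{\frac12,\frac14}_{\R^3\times[\tau,\infty)}\le C(\tau)C_0^{1/6}\qquad(\tau>0),\label{holder}\\
\begin{aligned}
&\operatorname*{ess\,sup}_{t>0}\Big(\|\rho-\tilde\rho\|^2+\|U\|^2+\sigma^{1-s}\|\nabla U\|^2+\sigma^{2-s}\|(\dot u,B_t)\|^2\Big)\\
&\quad+\int_0^\infty\Big(\|\nabla U\|^2+\sigma^{1-s}\|(\dot u,B_t)\|^2+\sigma^{2-s}\|\nabla(\dot u,B_t)\|^2\Big)dt\le CC_0.
\end{aligned}\label{main}
\end{gather}
Suppose also that $\|\rho_0-\tilde\rho\|_{C^{\beta_0}_{pw}}\le N$ for a $C^{1+\beta_0}$ interface $\Sigma$, with $N$ arbitrary. Let $0<\beta\le\beta_0$ and $\beta<s-\frac12$. Then the solution can be chosen so that each $X_t(\Sigma)$ is a $C^{1+\beta}$ surface and, for every $T>0$,
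\begin{equation}\label{lip}
\sup_{0\le t\le T}\|\rho(\cdot,t)-\tilde\rho\|_{C^\beta_{pw}}+\int_0^T\|\nabla u\|_\infty\,dt\le C(N,T,\Sigma,\beta).
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.3]{Su}, which assumes in addition that $\mu>4\lambda$ and that $U_0$ is bounded in some $L^q$, $q>6$, and which lets $\beta$ depend on time. The interface is called a curve in \cite{Su}. Since it is required to separate $\R^3$, we read it as a surface, with finite $C^{1+\beta_0}$ bounds in the sense of Definition~\ref{interface}.
\end{remark}

\begin{theorem}\label{uniqueness}
Assume \eqref{param} with $P(\rho)=K\rho$. Let $(\rho,u,B)$ and $(\bar\rho,\bar u,\bar B)$ be any two weak solutions with the properties in the first part of Theorem~\ref{existence}, and suppose that $\int_0^T\|\nabla u\|_\infty dt\le M$. Then
\begin{multline}\label{stab}
\Big(\int_0^T\big(\|u-\bar u\|^2+\|B-\bar B\|^2\big)dt\Big)^{\frac12}+\sup_{0\le t\le T}\|\rho-\bar\rho\|_{H^{-1}}\\
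\le C(T,M)\Big(\|\rho_0-\bar\rho_0\|+\|\rho_0u_0-\bar\rho_0\bar u_0\|_{H^{-1}}+\|B_0-\bar B_0\|_{H^{-1}}\Big).
\end{multline}
\end{theorem}

\begin{remark}
By \eqref{lip}, this contains \cite[Theorem 1.5]{Su}, where both densities are piecewise H\"older and all three norms on the right are $L^2$ norms. As in \cite{H06,Su}, a nonlinear pressure is allowed if the quotient $K=(P(\rho)-P(\bar\rho))/(\rho-\bar\rho)$ has its gradient in $L^\infty(0,T;L^3)$. Indeed, the proof uses only that $K$ is bounded and multiplies $H^1$ into itself.
\end{remark}

Section~\ref{s2} contains the a priori estimates. Theorem~\ref{existence} is proved in Section~\ref{s3} and Theorem~\ref{uniqueness} in Section~\ref{s4}.

\section{A priori estimates}\label{s2}

Until Section~\ref{limit} we take $P$ to be smooth. The constants $C,c>0$ in this section depend only on \eqref{param}, and on $P$ only through upper and lower bounds for $P'$ on $[\frac12\rho_1,2\rho_2]$. Note that \eqref{data} forces $\rho_1\le\tilde\rho\le\rho_2$. We start from the classical local theory.

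\begin{theorem}[Kawashima \cite{Ka}]\label{local}
Let $(\rho_0-\tilde\rho,U_0)\in H^3$, $\inf\rho_0>0$ and $\divv B_0=0$. There is $T>0$, bounded below in terms of the $H^3$ norm and $\inf\rho_0$, and a unique solution with $\inf\rho>0$ and
\begin{gather*}
\rho-\tilde\rho\in C([0,T];H^3)\cap C^1([0,T];H^2),\\
U\in C([0,T];H^3)\cap C^1([0,T];H^1)\cap L^2(0,T;H^4).
\end{gather*}
\end{theorem}

We call such solutions \emph{smooth}. The equations give $U_t\in L^2(0,T;H^2)$ and $U_{tt}\in L^2(0,T;L^2)$, which justifies the computations below. Set $D=\|\nabla U\|^2$ and
\[
\cA=\cA(T)=\sup_{[0,T]}\big(\sigma^{1-s}D+\sigma^{2-s}\|\dot U\|^2\big)+\int_0^T\big(D+\sigma^{1-s}\|\dot U\|^2+\sigma^{2-s}\|\nabla\dot U\|^2\big)dt.
\]

\begin{theorem}\label{apriori}
There is $d_0\in(0,1]$ such that every smooth solution on $[0,T]$ whose data obey \eqref{data} with $d=d_0$ satisfies $\cA\le CC_0$. It also satisfies \eqref{rho}--\eqref{main} on $[0,T]$, and
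\begin{equation}\label{Ut}
\|U_t\|+\|\nabla U\|_6\le CC_0^{1/6}\sigma^{\frac s2-1}.
\end{equation}
The constants do not depend on $T$.
\end{theorem}

We first write \eqref{mom}--\eqref{ind} as one equation. Let $A=\operatorname{diag}(\rho I,I)$ and $\cL U=(Lu,\nu\Delta B)$, and put
\[
\sC\nabla U=\big(\mu\nabla u+\lambda(\divv u)I,\ \nu\nabla B\big),\qquad\sT=\sC\nabla U-(pI,0).
\]
The constant linear map $\sC$ is symmetric and positive definite. The equation is
\begin{equation}\label{system}
A\dot U-Q=g,\qquad g:=\divv\sT=\cL U-(\nabla p,0),
\end{equation}
where $Q=(B\cdot\nabla B-\frac12\nabla|B|^2,\ B\cdot\nabla u-B\divv u)$ is bilinear in $B$ and $\nabla U$.

\begin{lemma}\label{elliptic}
Let $U\in H^1$, $p\in L^2\cap L^\infty$ and $g=\cL U-(\nabla p,0)\in L^2$. Define
\[
S=\nabla U-(\kappa^{-1}\cR p,0),\qquad\gamma=\|g\|^{\frac12}\|g\|_6^{\frac12}.
\]
Then $\|\nabla S\|_q\le C\|g\|_q$ for $2\le q\le6$, and
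\begin{gather}
\|\nabla U\|_6\le C(\|g\|+\|p\|_6),\qquad\|B\|_\infty^2+\|\nabla B\|_3^2\le CD^{\frac12}\|g\|,\label{e1}\\
\|S\|_\infty+\|F\|_\infty+\|\nabla B\|_\infty+\|\nabla^2B\|_3\le C\gamma,\label{e2}\\
\|\nabla U\|_4^2\le CD^{\frac12}(\gamma+\|p\|_\infty).\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
Since $L\nabla=\kappa\nabla\Delta$, we have $\nabla S=\nabla^2\cL^{-1}g$, which gives the first claim. The second block of $S$ is $\nabla B$, and the trace of the first block is $F/\kappa$. So \eqref{e1} and \eqref{e2} follow from \eqref{sob}, and \eqref{e3} follows from \eqref{bmo}.
\end{proof}

We will also use that, for $W\in H^1$ and $\varepsilon>0$,
\begin{equation}\label{absorb}
\int(|\nabla U|+|U|^2)|W|^2dx\le\varepsilon\|\nabla W\|^2+C_\varepsilon D^2\|W\|^2.
\end{equation}
Indeed, the left side is at most $CD^{\frac12}\|W\|^{\frac12}\|\nabla W\|^{\frac32}+CD\|W\|\|\nabla W\|$.

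\subsection{Estimates on $u$ and $B$}
In Lemmas~\ref{energy}--\ref{density} the solution is smooth on $[0,T]$, and we assume provisionally that
\[
C_0\le1,\qquad\cA\le1,\qquad\text{and \eqref{rho} holds on }[0,T].
\]
All suprema and integrals in time are restricted to $[0,T]$.

\begin{lemma}\label{energy}
We have $\sup(\|\rho-\tilde\rho\|^2+\|U\|^2)+\int D\,dt\le CC_0$. In particular, $\|p\|^2+\|p\|_6^6\le CC_0$.
\end{lemma}

\begin{proof}
Multiply \eqref{mom} by $u$ and \eqref{ind} by $B$. The coupling terms cancel, and
\[
\frac d{dt}\int\Big(\tfrac12AU\cdot U+\rho\int_{\tilde\rho}^\rho\frac{P(z)-P(\tilde\rho)}{z^2}dz\Big)dx+\int\sC\nabla U:\nabla U\,dx=0.
\]
By \eqref{rho}, the second term in parentheses is comparable to $|\rho-\tilde\rho|^2$.
\end{proof}

The next lemma bounds the error terms in all the remaining energy estimates.

\begin{lemma}\label{errors}
We have
\begin{gather}
\int D^2dt\le C\cA^2,\qquad\sup\sigma^{2-s}D^3+\int\sigma^{1-s}D^3dt\le C\cA^3,\label{D}\\
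\sup\sigma^{2-s}\|g\|^2+\int\big(\sigma^{1-s}\|g\|^2+\sigma^{2-s}\|g\|_6^2\big)dt\le C\cA,\label{g}\\
\Big(\int_0^1\gamma\,dt\Big)^2+\int\sigma\gamma^2dt\le C\cA,\label{gamma}\\
\int\Big(\sigma^{1-s}\big(\|Q\|^2+\|\nabla U\|_3^3\big)+\sigma^{2-s}\|\nabla U\|_4^4\Big)dt\le C(C_0+\cA^{\frac32}).\label{nonlin}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{D} follow from $D\le\cA\sigma^{s-1}$, $\int D\,dt\le\cA$ and $s>\frac12$.

By \eqref{e1}, $\|Q\|^2\le CD^{\frac32}\|g\|$. Hence \eqref{system} gives $\|g\|^2\le C(\|\dot U\|^2+D^3)$, which bounds the first two terms of \eqref{g}. It follows from \eqref{e1} that $\sigma\|B\|_\infty^2\le C$, and then that
\[
\|g\|_6^2\le C\|\nabla\dot U\|^2+C\|B\|_\infty^2(\|g\|^2+1)\le C\big(\|\nabla\dot U\|^2+\sigma^{-1}\|g\|^2+D\big).
\]
This completes \eqref{g}. By the Cauchy--Schwarz inequality, $\int\sigma^{\frac32-s}\gamma^2dt\le C\cA$. This implies \eqref{gamma}, because $\frac32-s<1$.

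Finally, \eqref{D} and \eqref{g} give $\int\sigma^{1-s}\|Q\|^2dt\le C\cA^2$. By \eqref{e3},
\[
\|\nabla U\|_3^3\le D^{\frac12}\|\nabla U\|_4^2\le CD(1+\gamma),\qquad\|\nabla U\|_4^4\le CD(1+\gamma^2).
\]
Now $\int D\,dt\le CC_0$, $\int\sigma^{2-s}D\gamma^2dt\le\cA\int\sigma\gamma^2dt\le C\cA^2$, and
\[
\int\sigma^{1-s}D\gamma\,dt\le\cA\int_0^1\gamma\,dt+\Big(\int D^2dt\int\sigma\gamma^2dt\Big)^{\frac12}\le C\cA^{\frac32}.\qedhere
\]
\end{proof}

The fractional regularity of the data is used only in the following lemma.

\begin{lemma}\label{heat}
If $s<1$, then $\int_0^1t^{-s}D\,dt\le CC_0$.
\end{lemma}

\begin{proof}
Let $V=e^{t\Delta}U_0$, $W=U-V$ and $y=\int AW\cdot W\,dx$. Then
\[
A\dot W=\divv\sT+Q-A(\Delta V+u\cdot\nabla V).
\]
Multiply by $W$ and use $\sT:\nabla W\ge c|\nabla U|^2-C|\nabla V|^2-Cp^2$. We obtain
\begin{multline*}
y'+cD\le C\big(C_0+\|\nabla V\|^2+\|\Delta V\|y^{\frac12}\big)\\
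+C\int\Big((|\nabla U|+|\nabla V|)|U||W|+|\nabla U||W|^2\Big)dx.
\end{multline*}
Apply Young's inequality and \eqref{absorb}, noting that $\|\nabla W\|^2\le2D+2\|\nabla V\|^2$. With a smaller $c$, this gives
\[
y'+cD\le\Big(\frac st+CD^2\Big)y+C\big(C_0+\|\nabla V\|^2+t\|\Delta V\|^2\big).
\]
Equivalently,
\[
(t^{-s}y)'+ct^{-s}D\le CD^2\,t^{-s}y+Ct^{-s}\big(C_0+\|\nabla V\|^2+t\|\Delta V\|^2\big).
\]
The last term has integral at most $CC_0$ over $(0,1)$, by Plancherel's theorem and
\[
\int_0^\infty t^{-s}(|\xi|^2+t|\xi|^4)e^{-2t|\xi|^2}dt=C_s|\xi|^{2s}.
\]
The solution is smooth, so $y=O(t^2)$ as $t\to0$. Gronwall's inequality and \eqref{D} finish the proof.
\end{proof}

\begin{lemma}\label{hoff}
We have $\cA\le C(C_0+\cA^{\frac32})$.
\end{lemma}

\begin{proof}
We carry out the two estimates of \cite{H95} on \eqref{system}. Let $\cD f=f_t+\divv(fu)=\dot f+f\divv u$. The material derivatives of $\nabla U$ and $p$ are $\nabla\dot U-\nabla U\nabla u$ and $-\rho P'(\rho)\divv u$, and $p$ is bounded. Hence, with $\mathfrak e=\frac12\sC\nabla U:\nabla U-p\divv u$,
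\begin{equation}\label{pointwise}
\begin{aligned}
\cD\mathfrak e&=\sT:\nabla\dot U+O(|\nabla U|^2+|\nabla U|^3),\\
\cD\sT&=\sC\nabla\dot U+O(|\nabla U|+|\nabla U|^2).
\end{aligned}
\end{equation}
Multiplying \eqref{system} by $\dot U$ therefore gives
\[
\frac d{dt}\int\mathfrak e\,dx+c\|\dot U\|^2\le C\big(D+\|\nabla U\|_3^3+\|Q\|^2\big),
\]
where $cD-CC_0\le\int\mathfrak e\,dx\le C(D+C_0)$. Integrate with the weight $\sigma^{1-s}$. If $s=1$, the initial term is at most $CC_0$. If $s<1$, it vanishes, and the derivative of the weight contributes at most $C\int_0^1t^{-s}(D+C_0)dt\le CC_0$ by Lemma~\ref{heat}. In both cases \eqref{nonlin} yields
\begin{equation}\label{first}
\sup\sigma^{1-s}D+\int\sigma^{1-s}\|\dot U\|^2dt\le C(C_0+\cA^{\frac32}).
\end{equation}

Next apply $\cD$ to \eqref{system}. From $\cD\partial_jf=\partial_j\cD f-\divv(f\partial_ju)$, \eqref{pointwise} and the bilinearity of $Q$, we get
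\begin{gather*}
\cD g=\divv\big(\sC\nabla\dot U+O(|\nabla U|+|\nabla U|^2)\big),\\
|\cD Q|\le C\big(|\dot U||\nabla U|+|U||\nabla\dot U|+|U||\nabla U|^2\big).
\end{gather*}
Also $2\int\cD(A\dot U)\cdot\dot U\,dx=\frac d{dt}\int A\dot U\cdot\dot U\,dx+\int|\dot B|^2\divv u\,dx$. Multiplying by $\dot U$ and using Young's inequality, we find
\[
\frac d{dt}\int A\dot U\cdot\dot U\,dx+c\|\nabla\dot U\|^2\le C\big(D+\|\nabla U\|_4^4\big)+C\int(|\nabla U|+|U|^2)|\dot U|^2dx.
\]
By \eqref{absorb}, the last term can be replaced by $CD^2\|\dot U\|^2$. Integrate with the weight $\sigma^{2-s}$, whose derivative is at most $2\sigma^{1-s}$. By \eqref{first}, \eqref{nonlin} and \eqref{D},
\[
\sup\sigma^{2-s}\|\dot U\|^2+\int\sigma^{2-s}\|\nabla\dot U\|^2dt\le C(C_0+\cA^{\frac32}).\qedhere
\]
\end{proof}

\subsection{Pointwise bound on $\rho$ and proof of Theorem~\ref{apriori}}
The density is bounded by the usual damping argument (compare \cite{H95,HLX}). We allow any initial value in $[\rho_1,\rho_2]$, since this is needed in Section~\ref{s3}.

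\begin{lemma}\label{density}
There is $\varepsilon_0\in(0,1]$ such that, if $\cA\le\varepsilon_0$ and $y\in\R^3$, every solution of
\begin{equation}\label{r}
\kappa(\log r)'+P(r)-P(\tilde\rho)=-F(X_t(y),t),\qquad r(0)\in[\rho_1,\rho_2],
\end{equation}
exists on $[0,T]$ and stays in $[\frac23\rho_1,\frac32\rho_2]$.
\end{lemma}

\begin{proof}
Put $z=\log(r/\tilde\rho)$. As long as $r\in[\frac12\rho_1,2\rho_2]$, the equation reads $z'+k(t)z=-F/\kappa$ with $k\ge c$. By \eqref{e2} and \eqref{gamma},
\[
\big|z(t)-z(0)e^{-\int_0^tk}\big|\le C\int_0^te^{-c(t-\tau)}\gamma(\tau)\,d\tau\le C\cA^{\frac12}.
\]
The number $z(0)e^{-\int_0^tk}$ lies between $\log(\rho_1/\tilde\rho)\le0$ and $\log(\rho_2/\tilde\rho)\ge0$. So it suffices to take $C\varepsilon_0^{1/2}\le\log\frac32$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{apriori}]
Decrease $\varepsilon_0$ so that Lemma~\ref{hoff} gives $\cA\le C_1C_0$, with $C_1\ge1$, whenever $\cA\le\varepsilon_0$ and \eqref{rho} holds. Take $d_0=\varepsilon_0/(2C_1)$. These two conditions hold at time zero. If they hold up to some time, then in fact $\cA\le\varepsilon_0/2$ there, and $\frac23\rho_1\le\rho\le\frac32\rho_2$ by \eqref{ode} and Lemma~\ref{density}. By continuity they hold up to $T$, and so do all the preceding lemmas.

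To replace $\dot B$ by $B_t=\dot B-u\cdot\nabla B$, note that Lemma~\ref{elliptic} gives
\begin{gather*}
\|u\cdot\nabla B\|^2\le\|u\|_6^2\|\nabla B\|_3^2\le C(D^3+\|g\|^2),\\
\|\nabla(u\cdot\nabla B)\|^2\le CD\big(\|\nabla B\|_\infty^2+\|\nabla^2B\|_3^2\big)\le CD\gamma^2.
\end{gather*}
So \eqref{main} follows from Lemmas~\ref{energy} and \ref{errors}. Similarly, $\|u\cdot\nabla U\|\le C(D^{\frac32}+\|\nabla U\|_6)$, and \eqref{Ut} follows from \eqref{e1}, \eqref{D} and \eqref{g}. Finally, \eqref{holder} follows from \eqref{Ut} by applying \eqref{sob} to $U(t)$ and to $U(t)-U(t')$.
\end{proof}

\section{Proof of Theorem~\ref{existence}}\label{s3}

Fix $0<\beta<s-\frac12$. Constants may now depend on $\beta$ and on an upper bound for $T$. For a solution as in Theorem~\ref{apriori},
\begin{equation}\label{S}
\int_0^T\big(\|S\|_\infty+\hb S\big)dt\le C.
\end{equation}
For the first term this follows from \eqref{e2} and \eqref{gamma}. For the second, Morrey's inequality gives $\hb S\le C\|g\|^{\frac12-\beta}\|g\|_6^{\frac12+\beta}$. By \eqref{g}, its square has bounded integral against $\sigma^{\frac32-s+\beta}$, and $\frac32-s+\beta<1$. To bound $\nabla u$, it remains to bound $\cR p$.

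\subsection{The Lipschitz bound}
We say that a vector $\xi$ is \emph{$\Lambda$-tangential at $x$} for a function $p$ if there is a bounded vector field $Z$, divergence-free in the sense of distributions, such that
\[
|p(x')\xi-Z(x')|\le\Lambda|x'-x|^\beta\qquad\text{for all }x'\in\R^3.
\]
If each $\xi_k$ is $\Lambda$-tangential at $x$, then $\sum c_k\xi_k$ is $(\Lambda\sum|c_k|)$-tangential at $x$.

\begin{lemma}\label{potential}
Let $p\in L^2\cap L^\infty$ be H\"older continuous, and let $\Lambda\ge2$. The following hold with $C$ depending only on $\beta$ and a bound for $\|p\|+\|p\|_\infty$.
\begin{enumerate}
\item[(a)] If two orthonormal vectors are $\Lambda$-tangential at $x$, then $|\cR p(x)|\le C\log\Lambda$.
\item[(b)] If $Y(x)$ is $\Lambda$-tangential at $x$ for every $x$, then
\[
\hb{(\cR p)Y}\le C\Lambda+\|\cR p\|_\infty\hb Y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_\tau=\nabla^2e^{\tau\Delta}p$, so that $\cR p=-\int_0^\infty H_\tau\,d\tau$. If $\xi$ is $\Lambda$-tangential at $x$, then $H_\tau\xi=\nabla e^{\tau\Delta}\divv(p\xi-Z)$. Putting the derivatives on the heat kernel gives
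\begin{equation}\label{kernel}
|\nabla^j(H_\tau\xi)(x')|\le C\Lambda\tau^{\frac{\beta-j}2-1}\qquad\text{for }|x'-x|\le\sqrt\tau,\quad j=0,1.
\end{equation}

(a) Take $\delta=\Lambda^{-2/\beta}$. The symmetric matrix $\int_0^\delta H_\tau(x)\,d\tau$ has bounded trace, namely $(e^{\delta\Delta}p-p)(x)$. By \eqref{kernel} it maps two orthonormal vectors to vectors of length at most $C$. Hence all its entries are bounded by $C$. Since $|H_\tau|\le C\min\{\tau^{-1},\tau^{-7/4}\}$, the integral over $\tau>\delta$ is at most $C\log\Lambda$.

(b) Given $x\ne x'$, take $\delta=|x-x'|^2$. By \eqref{kernel}, $|\int_0^\delta H_\tau Y\,d\tau|\le C\Lambda\delta^{\beta/2}$ at both points. The remaining part of $\cR p$ is $G=-\int_\delta^\infty H_\tau\,d\tau=e^{\delta\Delta}\cR p$. It satisfies
\begin{gather*}
|G(x')(Y(x)-Y(x'))|\le\|\cR p\|_\infty\hb Y\delta^{\beta/2},\\
|(G(x)-G(x'))Y(x)|\le C\Lambda\delta^{\frac12}\int_\delta^\infty\tau^{\frac{\beta-3}2}d\tau\le C\Lambda\delta^{\beta/2},
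\end{gather*}
where the second line uses \eqref{kernel} with $j=1$.
\end{proof}

We apply this to initial densities with a transition layer of any thickness:
\begin{equation}\label{layer}
\rho_0=\rho_-+(\rho_+-\rho_-)\vartheta,\qquad\vartheta=\chi\circ\phi.
\end{equation}
Here $\chi:\R\to[0,1]$ is continuous, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. The functions $\rho_\pm:\R^3\to[\rho_1,\rho_2]$ and $\phi\in C^1(\R^3)$ satisfy
\begin{equation}\label{layer2}
|\phi|+|\nabla\phi|\ge3,\qquad\hb{\rho_\pm}+\|\nabla\phi\|_\infty+\hb{\nabla\phi}\le M.
\end{equation}
With $e_1,e_2,e_3$ the standard basis, define vector fields $Y_k$ by
\[
Y_k(X_t(y),t)=\nabla X_t(y)\,(e_k\times\nabla\phi(y)).
\]
They satisfy $\dot Y_k=(\nabla u)Y_k$.

\begin{proposition}\label{lipprop}
Consider a solution as in Theorem~\ref{apriori} whose initial density satisfies \eqref{layer}--\eqref{layer2}. There is $C=C(M,T,\beta)$, independent of $\chi$, such that
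\[
\int_0^T\|\nabla u\|_\infty dt+\sup_{[0,T]}\sum_k\hb{Y_k}\le C.
\]
Moreover, for $t\le T$ the $\beta$-H\"older seminorm of $\rho(\cdot,t)$ is at most $C$ on each of the sets $X_t(\{\vartheta=0\})$ and $X_t(\{\vartheta=1\})$.
\end{proposition}

\begin{proof}
Put
\[
\ell(t)=\int_0^t\|\nabla u\|_\infty d\tau,\qquad\Lambda(t)=e^{2\ell(t)}+\sum_k\hb{Y_k(\cdot,t)}.
\]
Both are bounded on $[0,T]$, since $\nabla u\in C([0,T];C^{1/2})$ and $\beta<\frac12$. The maps $X_t^{\pm1}$ are $e^\ell$-Lipschitz, and $|Y_k|\le Me^\ell$. By \eqref{rho}, the Jacobian $J=\det\nabla X_t=\rho_0/(\rho\circ X_t)$ is bounded above and below. We write $x=X_t(y)$ and $x'=X_t(y')$.

\emph{Step 1: the density.} For $\eta\in[0,1]$, let $r(y,\eta,t)$ solve \eqref{r} with initial value $\rho_-(y)+(\rho_+-\rho_-)(y)\eta$. Then $\rho(x,t)=r(y,\vartheta(y),t)$. Since $P$ is increasing,
\[
\kappa\,\partial_t|\log r(y,\eta,t)-\log r(y',\eta',t)|\le|F(x,t)-F(x',t)|\le C\hb Se^{\beta\ell}|y-y'|^\beta.
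\]
Integrate, and use \eqref{S}, Lemma~\ref{density} and $|y-y'|\le e^\ell|x-x'|$. This gives
\begin{equation}\label{rholder}
|r(y,\eta,t)-r(y',\eta',t)|\le C\big(e^{\ell}|x-x'|^\beta+|\eta-\eta'|\big).
\end{equation}

\emph{Step 2: $Y_k(x)$ is $C\Lambda$-tangential at $x$.} Fix $t$ and $x$. We have $p(x')J(y')=h(y',\vartheta(y'))$, where
\[
h(y',\eta)=r(y',\eta,0)\,\frac{P(r(y',\eta,t))-P(\tilde\rho)}{r(y',\eta,t)}
\]
also obeys the bound \eqref{rholder}. Freeze the first argument of $h$ at $y$, and define
\[
Z_0(y')=h(y,\vartheta(y'))\,e_k\times\nabla\phi(y'),\qquad Z(x')=\frac{\nabla X_t(y')Z_0(y')}{J(y')}.
\]
The field $Z_0$ has the form $e_k\times\nabla(\Psi\circ\phi)$ with $\Psi\in C^1(\R)$, so it is divergence-free. So is $Z$, because $\int Z\cdot\nabla\varphi\,dx'=\int Z_0\cdot\nabla(\varphi\circ X_t)\,dy'$ for all test functions $\varphi$. Finally,
\[
p(x')Y_k(x)-Z(x')=p(x')\big(Y_k(x)-Y_k(x')\big)+\frac{h(y',\vartheta(y'))-h(y,\vartheta(y'))}{J(y')}\,Y_k(x'),
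\]
which has length at most $C\Lambda|x-x'|^\beta$.

\emph{Step 3: a bound on $\Lambda$.} By Step 2 and Lemma~\ref{potential}(b), together with $\|\cR p\|_\infty\le C(\ell'+\|S\|_\infty)$,
\[
\hb{(\nabla u)Y_k}\le C\big(1+\|S\|_\infty+\hb S+\ell'\big)\Lambda.
\]
For fixed $y\neq y'$, the time derivative of $(Y_k(x,t)-Y_k(x',t))/|x-x'|^\beta$ has length at most $\hb{(\nabla u)Y_k}+\ell'\hb{Y_k}$. Hence
\[
\Lambda(t)\le C+C\int_0^t\big(1+\|S\|_\infty+\hb S+\ell'\big)\Lambda\,d\tau.
\]
Gronwall's inequality and \eqref{S} give $\log\Lambda\le C(1+\ell)$.

\emph{Step 4: a bound on $\ell$.} We claim that at every $x$ there are two orthonormal $Ce^\ell\Lambda$-tangential vectors.

If $|\phi(y)|\le2$, then $|\nabla\phi(y)|\ge1$. The vectors $Y_k(x)$ then span a plane, and every unit vector in it is $\sum c_kY_k(x)$ with $|c|\le e^\ell$. So Step 2 gives the claim.

If $|\phi(y)|>2$, then $\vartheta$ is constant within distance $1/M$ of $y$, so $|\vartheta(y')-\vartheta(y)|\le(M|y'-y|)^\beta$ for all $y'$. By \eqref{rholder}, $|p(x')-p(x)|\le Ce^\ell|x'-x|^\beta$. Thus every unit vector $\xi$ is $Ce^\ell$-tangential at $x$, with the constant field $Z=p(x)\xi$.

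Lemma~\ref{potential}(a) and Step 3 now give
\[
\ell'\le\|S\|_\infty+C\log(Ce^\ell\Lambda)\le\|S\|_\infty+C(1+\ell).
\]
Hence $\ell\le C$ by \eqref{S}. The other assertions follow from Step 3 and \eqref{rholder}.
\end{proof}

\subsection{Global smooth solutions}

\begin{proposition}\label{global}
If the data in Theorem~\ref{local} satisfy \eqref{data} with $d=d_0$, then the smooth solution exists for all time.
\end{proposition}

\begin{proof}
Suppose that the maximal time $T^*$ is finite. It suffices to bound $E=\|(\rho-\tilde\rho,U)\|_{H^3}$ on $[T^*/2,T^*)$, and constants may depend on the solution. On this interval, $\|U\|_\infty+\|\nabla U\|_6$ is bounded and $\|g\|_6$ is square integrable. Proposition~\ref{lipprop} with $\phi\equiv3$ and $\rho_\pm=\rho_0$ shows that $\|\nabla u\|_\infty$ is integrable. Differentiating \eqref{ode} gives
\[
\frac d{dt}\|\nabla\log\rho\|_6\le C\|\nabla u\|_\infty\|\nabla\log\rho\|_6+C\|g\|_6,
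\]
so $\|\nabla\rho\|_6\le C$. By \eqref{system}, $\Theta=1+\|\nabla U\|_\infty+\|\nabla^2U\|_6\le C(1+\|g\|_6)$ is square integrable.

For $|\alpha|\le3$, $(\partial_t+u\cdot\nabla)\partial^\alpha\rho$ is a sum of products $\nabla^i\rho\,\nabla^ju$ with $j\ge1$ and $i+j\le4$. Their $L^2$ norms are at most $C\|U\|_{H^4}$ if $i=0$ or $(i,j)=(1,3)$, and at most $C\Theta E$ otherwise.

Next write $U_t-A^{-1}\cL U=A^{-1}(Q-(\nabla p,0))-u\cdot\nabla U$. By the standard product and composition estimates, the right side has $H^2$ norm at most $C\Theta E$. For $|\alpha|\le2$,
\begin{align*}
\|[\partial^\alpha,A^{-1}]\cL U\|&\le C\|\nabla\rho^{-1}\|_{W^{1,3}}\|\nabla^2U\|_6+C\|\nabla\rho\|_6\|\nabla^3U\|_3\\
&\le C\Theta E+CE^{\frac12}\|U\|_{H^4}^{\frac12}.
\end{align*}
Multiply the differentiated equations by $\partial^\alpha(\rho-\tilde\rho)$ and $-\cL\partial^\alpha U$ respectively, and add:
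\begin{multline*}
\frac d{dt}\Big(\|\rho-\tilde\rho\|_{H^3}^2+\sum_{|\alpha|\le2}\int\sC\nabla\partial^\alpha U:\nabla\partial^\alpha U\,dx\Big)+c\|U\|_{H^4}^2\\
\le C\Theta^2E^2+CE\|U\|_{H^4}.
\end{multline*}
Since $\|U\|$ is bounded, Young's and Gronwall's inequalities bound $E$.
\end{proof}

\subsection{Passage to the limit}\label{limit}

\begin{proof}[\bf Proof of Theorem~\ref{existence}]
Take $d=d_0/2$.

\emph{Step 1: approximation.} Choose smooth $P^n\to P$ in $C^1_{loc}(0,\infty)$ with $(P^n)'>0$. Let $U_0^n$ be mollifications of $U_0$. For the first part of the theorem, let $\rho_0^n$ be mollifications of $\rho_0$.

For the second part we choose $\rho_0^n$ differently. Multiply $\phi$ by a constant so that $|\phi|+|\nabla\phi|\ge4$. Extend $\rho_0|_{\Omega_\pm}$ to $\beta$-H\"older functions $\rho_\pm:\R^3\to[\rho_1,\rho_2]$. Fix a smooth $\chi$ as in \eqref{layer}, a mollifier $j_\varepsilon$, and a smooth compactly supported $0\le\omega\le1$ with $\omega(0)=1$. Define $\rho_0^n$ by \eqref{layer} from
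\[
\rho_\pm^n=\tilde\rho+\omega(\cdot/n)(j_{\varepsilon_n}*\rho_\pm-\tilde\rho),\qquad\phi^n=j_{\varepsilon_n}*\phi,\qquad\chi^n=\chi(\cdot/\varepsilon_n).
\]
If $\varepsilon_n\to0$ fast enough, then $\|\rho_0^n-\rho_0\|\to0$ by dominated convergence, and \eqref{layer2} holds with $M$ independent of $n$.

In both cases $C_0^n\to C_0$. For large $n$, Proposition~\ref{global} gives global smooth solutions $(\rho^n,U^n)$ that satisfy Theorem~\ref{apriori} uniformly.

\emph{Step 2: compactness.} The right side of \eqref{Ut} is integrable at $t=0$, and $\rho^n_t$ is bounded in $L^\infty(0,\infty;H^{-1})$. By \eqref{holder} and the Arzel\`a--Ascoli theorem, along a subsequence and for every $T$,
\begin{gather*}
U^n\to U\quad\text{in }C([0,T];L^2_{loc})\text{ and locally uniformly for }t>0,\\
\rho^n\to\rho\quad\text{in }C([0,T];H^{-1}_{loc}).
\end{gather*}
The limit has the prescribed initial values. By lower semicontinuity it satisfies \eqref{rho}--\eqref{main}, $U(\cdot,t)\in H^1$ for $t>0$, and $(\rho-\tilde\rho,U)\in C([0,\infty);H^{-1}\times L^2)$. Every term of the equations passes to the limit, except possibly the pressure.

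For the pressure we use the argument of Lions \cite{Li}, which is short in this setting. By \eqref{g}, $F^n$ is bounded in $L^2_{loc}((0,\infty);H^1)$, so $(\rho^n-\rho)F^n\to0$ in distributions. Taking weak limits along a further subsequence, we get
\[
\kappa\lim(\rho^n-\rho)\divv u^n=\lim(\rho^n-\rho)(P(\rho^n)-P(\rho))\ge0.
\]
By the renormalisation lemma \cite{DL}, a solution of \eqref{mass} with \eqref{rho} and $u\in L^2(0,T;H^1)$ satisfies
\[
(\rho\log\rho)_t+\divv(u\rho\log\rho)+\rho\divv u=0,
\]
with initial value $\rho_0\log\rho_0$. The same equation holds for $\rho^n$. Hence $\zeta=\lim\rho^n\log\rho^n-\rho\log\rho$ satisfies $\zeta_t+\divv(\zeta u)\le0$ with initial value zero. By Taylor's formula, $\zeta$ is comparable to $\lim|\rho^n-\rho|^2$. In particular $\zeta\ge0$, and $\zeta,\zeta u\in L^\infty(0,\infty;L^1)$. Integrating over $\R^3$ gives $\zeta=0$, so $\rho^n\to\rho$ in $L^2_{loc}$ and \eqref{mom} holds.

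Finally, $\rho u$ is weakly continuous in $L^2$, and \eqref{mom} gives $(\rho u)_t\in L^1(0,T;H^{-1})$. Thus $\rho u\in C([0,\infty);H^{-1})$, and the first part is proved.

\emph{Step 3: the interface.} For the second part, Proposition~\ref{lipprop} holds uniformly in $n$. Fatou's lemma gives $\int_0^T\|\nabla u\|_\infty dt\le C$. By \eqref{sob}, \eqref{main} and \eqref{Ut}, the norms $\|u^n\|_\infty$ have a common integrable majorant on $(0,T)$. Gronwall's inequality then shows that the uniformly bi-Lipschitz maps $X_t^n$ and their inverses converge locally uniformly to $X_t$ and its inverse.

A compact subset of $X_t(\Omega_+)$ therefore lies in $X_t^n(\{\vartheta^n=1\})$ for large $n$, and similarly for $\Omega_-$. On such a set the H\"older seminorm of $\rho^n(\cdot,t)$ is at most $C$. The same holds for the weak limit $\rho(\cdot,t)$, which proves \eqref{lip}.

Consider a point of $\Sigma$ where, say, $\partial_3\phi\ne0$. Near it, the surfaces $\{\phi^n=0\}$ are graphs $y_3=f^n(y_1,y_2)$ over a fixed disc. They are bounded in $C^{1+\beta}$ and converge to the graph of $\Sigma$. The two partial derivatives of $X^n_t(y_1,y_2,f^n(y_1,y_2))$ are the values on the graph of
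\[
(Y_2^n\circ X_t^n)/\partial_3\phi^n\qquad\text{and}\qquad-(Y_1^n\circ X_t^n)/\partial_3\phi^n,
\]
which are bounded in $C^\beta$. The limit is a bi-Lipschitz local parametrisation of $X_t(\Sigma)$ of class $C^{1+\beta}$.
\end{proof}

\section{Uniqueness of weak solutions and proof of Theorem~\ref{uniqueness}}\label{s4}

Constants in this section may depend on $T$ and $M$. We first check that the coefficients in the final Gronwall inequality are integrable.

\begin{lemma}\label{coeff}
Every weak solution with the properties in the first part of Theorem~\ref{existence} satisfies \eqref{system}, and
\[
\int_0^T\big(\|U\|_\infty^2+\|\nabla U\|_3^2+\|\dot u\|+t^{\frac23}\|\nabla\dot u\|^{\frac43}\big)dt\le C.
\]
\end{lemma}

\begin{proof}
Away from $t=0$, the function $U$ is bounded and locally $H^1$ in $(x,t)$, by \eqref{holder} and \eqref{main}. So we may test \eqref{mass} with $u$ times a test function, and \eqref{system} follows, with $g\in L^2$ for almost every $t$. By \eqref{e1} and \eqref{sob},
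\[
\|\nabla U\|_6\le C\big(1+\|(\dot u,B_t)\|+D^{\frac34}\|\nabla U\|_6^{\frac12}\big).
\]
Hence
\[
\|U\|_\infty^2+\|\nabla U\|_3^2\le CD^{\frac12}\|\nabla U\|_6\le C\big(1+D^{\frac12}\|(\dot u,B_t)\|+D^2\big)\le C\sigma^{s-\frac32}.
\]
Also $\|\dot u\|\le C\sigma^{\frac s2-1}$, and $t^{\frac23}\|\nabla\dot u\|^{\frac43}\le t^{2-s}\|\nabla\dot u\|^2+t^{2s-2}$. All these bounds are integrable, because $s>\frac12$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{uniqueness}]
Write $v=u-\bar u$, $w=\|U-\bar U\|$ and $\dot{\bar u}=\bar u_t+\bar u\cdot\nabla\bar u$.

\emph{Step 1: the densities.} The flow $X_t$ of $u$ is bi-Lipschitz with constant $e^M$. Let $r$ be the density $\bar\rho_0$ transported by this flow:
\[
r(X_t(y),t)\det\nabla X_t(y)=\bar\rho_0(y).
\]
It is bounded, weakly continuous in time, and solves $r_t+\divv(ru)=0$. Split
\[
\rho-\bar\rho=a+b,\qquad a=\rho-r,\qquad b=r-\bar\rho.
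\]
For $\varphi\in C_c^\infty(\R^3)$, the function $\varphi_\tau=\varphi\circ X_t\circ X_\tau^{-1}$ has compact support, is $H^1$ in $(x,\tau)$, and solves $\partial_\tau\varphi_\tau+u\cdot\nabla\varphi_\tau=0$. Testing the two mass equations with it gives
\[
\int a(t)\varphi\,dx=\int(\rho_0-\bar\rho_0)\,\varphi\circ X_t\,dy,\qquad\int b(t)\varphi\,dx=\int_0^t\!\!\int\bar\rho\,v\cdot\nabla\varphi_\tau\,dx\,d\tau.
\]
Therefore
\begin{equation}\label{ab}
\|a(t)\|\le C\|\rho_0-\bar\rho_0\|,\qquad\Big|\int b(t)\varphi\,dx\Big|\le C\Big(t\int_0^tw^2d\tau\Big)^{\frac12}\|\nabla\varphi\|.
\end{equation}
Since $b=\rho-\bar\rho-a\in L^2$, the second bound extends to all $\varphi\in H^1$.

\emph{Step 2: the momenta.} Define
\[
m=\rho u-r\bar u=\rho v+a\bar u.
\]
It is weakly continuous in $L^2$, and $m(0)=\rho_0u_0-\bar\rho_0\bar u_0$. Testing the equation for $r$ with $\bar u$ times a test function gives
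\[
(r\bar u)_t+\divv(r\bar u\otimes u)=r(\bar u_t+u\cdot\nabla\bar u)=\bar\rho\,\dot{\bar u}+b\,\dot{\bar u}+r\,v\cdot\nabla\bar u.
\]
Subtract this from \eqref{mom}, and use the momentum equation for $\bar\rho\,\dot{\bar u}$:
\begin{equation}\label{m}
m_t-Lv=\divv\big(\sM(B)-\sM(\bar B)-m\otimes u\big)-\nabla\big(K(a+b)\big)-r\,v\cdot\nabla\bar u-b\,\dot{\bar u}.
\end{equation}
By Lemma~\ref{coeff}, both $m$ and $B-\bar B$ belong to $W^{1,1}(0,T;H^{-1})$.

\emph{Step 3: the energy estimate.} Let $\psi=(1-L)^{-1}m$ and $\psi_B=(1-\nu\Delta)^{-1}(B-\bar B)$. With $c_0=\min\{1,\rho_1/2\}$, define the absolutely continuous function
\[
\cE(t)=\|\rho_0-\bar\rho_0\|^2+\int\big(m\cdot\psi+(B-\bar B)\cdot\psi_B\big)dx+c_0\int_0^tw^2d\tau.
\]
The middle term is comparable to $\|(m,B-\bar B)\|_{H^{-1}}^2$. Put
\[
\Theta=1+\|U\|_\infty+\|\bar U\|_\infty+\|\nabla\bar u\|_3,\qquad w_*=w+\Theta\cE^{\frac12}.
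\]
Then
\[
\|a\|+\|b\|_{H^{-1}}+\|(\psi,\psi_B)\|_{H^1}\le C\cE^{\frac12},\qquad\|m\|+\|\psi\|_{H^2}\le Cw_*.
\]
Test \eqref{m} with $\psi$. Since $-L\psi=m-\psi$, the viscous term is
\[
\int v\cdot(m-\psi)\,dx=\int\rho|v|^2dx+\int v\cdot(a\bar u-\psi)\,dx\ge c_0\|v\|^2-C\Theta\cE^{\frac12}w.
\]
The first three terms on the right of \eqref{m} contribute at most
\[
C\Theta(w+\|m\|)\|\nabla\psi\|+C\|a+b\|_{H^{-1}}\|\psi\|_{H^2}+C\|v\|\|\nabla\bar u\|_3\|\psi\|_6\le C\Theta\cE^{\frac12}w_*.
\]
For the last term, \eqref{ab} and \eqref{sob} give
\[
\Big|\int b\,\dot{\bar u}\cdot\psi\,dx\Big|\le C(t\cE)^{\frac12}\|\nabla\dot{\bar u}\|\big(\|\psi\|_\infty+\|\nabla\psi\|_3\big)\le Ct^{\frac12}\|\nabla\dot{\bar u}\|\,\cE^{\frac34}w_*^{\frac12}.
\]
By \eqref{ind}, $(\partial_t-\nu\Delta)(B-\bar B)$ is the divergence of a tensor with $L^2$ norm at most $C\Theta w$. Testing with $\psi_B$ gives
\[
\frac12\frac d{dt}\int(B-\bar B)\cdot\psi_B\,dx+\|B-\bar B\|^2\le C\Theta\cE^{\frac12}w.
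\]
Adding these estimates, we arrive at
\[
\cE'+c_0w^2\le C\Theta\cE^{\frac12}w_*+Ct^{\frac12}\|\nabla\dot{\bar u}\|\,\cE^{\frac34}w_*^{\frac12}.
\]
Since $w_*^2\le2w^2+2\Theta^2\cE$, Young's inequality yields
\[
\cE'\le C\big(\Theta^2+t^{\frac23}\|\nabla\dot{\bar u}\|^{\frac43}\big)\cE.
\]
By Lemma~\ref{coeff} and Gronwall's inequality, $\cE(t)\le C\cE(0)$ on $[0,T]$. Together with $\|\rho-\bar\rho\|_{H^{-1}}\le C\cE^{1/2}$, this is \eqref{stab}.
\end{proof}

\end{document}
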